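\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\gev{\mathfrak{g}}
\def\ee{\mathbf{e}}
\def\kk{\mathbf{k}}
\def\Ob{\overline{\Omega}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Optimal regularity in time of Lagrangian trajectories for incompressible Euler flow in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the vorticity of an ideal incompressible fluid is H\"older continuous, the particle paths are as regular in time as the wall of the container. This was proved by Glass, Sueur and Takahashi and, constructively, by Besse and Frisch.

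Here we find the optimal statement for rougher flows. Suppose that the wall is of class $\mathcal C\{k!M_k\}$ with log-convex weights, and that the vorticity has a slowly varying modulus of continuity $\mu$. In any dimension, the derivative of order $n+1$ of every trajectory is then at most $C^{n+1}n!\max\{M_n,\Lambda_n^n\}$, where $\Lambda_n=\sum_{j\le n}\mu(2^{-j})$. We show that the factor $\Lambda_n^n$ cannot be reduced, either in two or in three dimensions. Thus Dini's condition on $\mu$ is the exact threshold for analyticity, and the optimal Gevrey index for bounded vorticity is $2$. We also prove that a planar solution with continuously differentiable velocity, in a domain with analytic boundary, can have a non-analytic trajectory.
\end{abstract}

\section{Introduction}

A solution of the incompressible Euler equations may be barely differentiable in space and yet move its particles along very smooth curves. For velocities of class $C^{1,\gamma}$ and in the absence of boundaries, Chemin \cite{Che92} proved that the trajectories are $C^\infty$, and Gamblin \cite{Gam94} and Serfati \cite{Ser95} that they are analytic. Other proofs are given in Refs.~\cite{Shn12,CVW15}. Frisch and Zheligovsky \cite{FZ14,ZF14} derived the result from recursion relations among the time-Taylor coefficients of the Lagrangian map.

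In a bounded domain, particles slide along the wall, whose shape therefore matters. Kato \cite{Kat00} treated $C^\infty$ walls, and Glass, Sueur and Takahashi \cite{GST12} analytic and ultradifferentiable ones. Besse and Frisch \cite{BF17} extended the recursion relations to simply connected domains of $\R^3$. They showed that the Lagrangian map of a $C^{1,\gamma}$ flow belongs to the ultradifferentiable class of the wall, for a larger family of weights. Ref.~\cite{Bes20} deals with manifolds.

Less is known when the vorticity is not H\"older continuous. For the planar solutions of Yudovich \cite{Yud63}, whose vorticity is merely bounded, Gamblin \cite{Gam94} obtained the Gevrey index $3$. Sueur \cite{Sue11} obtained the index $\gev+2$ when the wall has Gevrey index $\gev$. For velocities that are only H\"older continuous, see Isett \cite{Ise23}. The closest work to ours is the recent paper of Latocca and Zodji \cite{LZ26}. They prove that trajectories are $C^\infty$ in a planar domain if the velocity is $C^\alpha$ for all $\alpha<1$. They also prove that, on the two-dimensional torus, a generic bounded or continuous vorticity produces a non-analytic trajectory. In their Remark~1.5 they announce, without proof, the Gevrey index $\max\{2,\gev\}+\sigma$ for planar flows whose H\"older--Zygmund norm of order $1-\eps$ is $O(\eps^{-\sigma})$. The case $\sigma=0$ includes bounded vorticity. To our knowledge, no Gevrey index larger than $1$ had been shown to be necessary in an analytic domain, and the threshold for analyticity was unknown.

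Our goal is to settle these questions. We prove an estimate, valid in every dimension and for every topology of the domain, in which the wall and the roughness of the flow enter through a maximum. It contains the theorem of Ref.~\cite{BF17} and weakens its H\"older hypothesis to Dini continuity of the vorticity. It also gives the index $\max\{\gev,2+\sigma\}$ in the situation just described. We then prove a matching lower bound for every slowly varying modulus of continuity of the vorticity that violates Dini's condition. Finally, we show that analyticity can fail for classical $C^1$ solutions.

Several ingredients come from earlier work. The recursion is a variant of those of Refs.~\cite{FZ14,BF17}. The divergence structure of its Jacobian terms is also exploited in Ref.~\cite{LZ26}, where a Baire argument is used to obtain non-analyticity. Our examples rely on the logarithmically large strain found by Bahouri and Chemin \cite{BC94}, on superpositions of vortices at many scales as in Ref.~\cite{BL15}, and on the short-wave ansatz of Refs.~\cite{FV91,LH91}.

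The paper is arranged as follows. Sec.~\ref{s:res} fixes the functional framework and states the results. In Sec.~\ref{s:up} we construct and estimate the time-Taylor coefficients. Sec.~\ref{s:low} proves that the estimate is optimal, and Sec.~\ref{s:C1} treats $C^1$ solutions. Sec.~\ref{s:concl} lists some open problems.

\section{Regularity of trajectories of rough flows in a bounded domain}
\label{s:res}

\subsection{Notation and functional framework}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$. ``Smooth'' means $C^\infty$ up to the boundary. We denote by $P$ the $L^2$-orthogonal projector onto the divergence-free fields tangent to $\partial\Omega$. Its kernel consists of the gradients. Positive constants $C,c$ may change from line to line and never depend on the order of a Taylor coefficient, except in the proof of Lemma~\ref{l:ident}.

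We consider weights $(M_k)_{k\ge0}$ such that
\begin{equation}\label{weights}
M_0=1\le M_k,\qquad M_kM_l\le M_{k+l},\qquad M_{k+1}\le C^{k+1}M_k .
\end{equation}
After normalization, these are the first two of the three conditions imposed in Ref.~\cite{BF17}. A function is of class $\mathcal C\{k!M_k\}$ if its $k$-th derivative is bounded by $C^{k+1}k!M_k$ for all $k$. The choice $M_k=k!^{\gev-1}$, $\gev\ge1$, gives the Gevrey class of index $\gev$, and $\gev=1$ means analytic. The boundary is of class $\mathcal C\{k!M_k\}$ if, near $\partial\Omega$, we have $\Omega=\{\mathcal S<0\}$ with $\mathcal S$ in this class and $\nabla\mathcal S\ne0$. For $\Lambda\ge1$ we put
\[
N_n(\Lambda)=\max_{0\le k\le n}M_k\Lambda^{n-k}.
\]
Then $N_nN_{n'}\le N_{n+n'}$ and $N_n(\Lambda)\le\Lambda^nM_n$. For log-convex weights, $N_n(\Lambda)=\max\{M_n,\Lambda^n\}$.

For non-integer $\sigma>0$, $\|\cdot\|_\sigma$ is the norm of the H\"older space $C^\sigma(\Ob)$; thus $C^{1+\gamma}=C^{1,\gamma}$. Fix a linear extension operator to $\R^d$ that is bounded on all these spaces. Let $\Delta_jf$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks of the extension of $f$, and set $|f|_j=\|\Delta_jf\|_{L^\infty(\R^d)}$. Recall \cite{BCD11} that $\|f\|_\sigma\simeq\sup_j2^{j\sigma}|f|_j$. The Besov space $E=B^1_{\infty,1}(\Omega)$, with norm $\|f\|_E=\sum_j2^j|f|_j$, embeds in $C^1(\Ob)$.

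\begin{definition}
A \emph{solution} on a compact interval $I$ is a field $v=Pv$ that is continuous on $I\times\Ob$, bounded in $C^\alpha(\Ob)$ for every $\alpha<1$, and satisfies
\[
\frac{d}{dt}\int_\Omega v\cdot\phi=\int_\Omega v\otimes v:\nabla\phi\qquad\text{for all smooth }\phi=P\phi .
\]
A \emph{trajectory} is a curve in $\Ob$ such that $\dot x=v(t,x)$. When trajectories are unique and $0\in I$, the Lagrangian map $X(t,a)$ is the trajectory with $X(0,a)=a$.
\end{definition}

By the $W^{1,p}$ estimates for the div--curl system, this covers all finite-energy weak solutions with bounded vorticity.

\begin{definition}
A \emph{profile} is a nondecreasing sequence $\Lambda_n\ge1$ with $\Lambda_{2n}\le C\Lambda_n$. A solution \emph{has profile} $(\Lambda_n)$ if
\[
\sum_{j\le n}2^j|v(t)|_j\le C\Lambda_n\qquad(n\ge0,\ t\in I).
\]
A \emph{modulus} is a positive nondecreasing function $\mu$ on $(0,\infty)$, equal to $1$ on $[1,\infty)$, with $\mu(r)\le C\mu(r^2)$. We set
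\[
\mu_j=\mu(2^{-j}),\qquad \Lambda^\mu_n=\sum_{j=0}^n\mu_j .
\]
The space $C^\mu$ consists of the bounded measurable functions with $|f(x)-f(y)|\le C\mu(|x-y|)$.
\end{definition}

The choice $\mu\equiv1$ gives the bounded functions. The sequence $\Lambda^\mu$ is a profile, and it is bounded exactly when $\mu$ satisfies Dini's condition $\int_0^1\mu(r)\,dr/r<\infty$. From $\mu_j\le C\mu_{2j}$ we get
\begin{equation}\label{slow}
\mu_j\le C2^{|i-j|/4}\mu_i\qquad(i,j\ge0).
\end{equation}
In particular $C^{1/2}\subset C^\mu$.

\subsection{Main theorems}

We first recall the classical existence theorem.

\begin{theorem}[\cite{EM70,Kat00,Koc02}]\label{t:class}
Let $0<\gamma<1$. Every smooth $u_0=Pu_0$ is the initial value of a unique smooth solution on $|t|\le c/\|u_0\|_{1+\gamma}$, and $\|u(t)\|_{1+\gamma}\le C\|u_0\|_{1+\gamma}$. Here $c$ and $C$ depend only on $\Omega$ and $\gamma$. The Lagrangian map depends smoothly on $u_0$. If $d=2$, the solution is global.
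\end{theorem}

\begin{remark}\label{r:yud}
If $d=2$, every datum with bounded vorticity has a global solution \cite{Yud63}. The same holds in a simply connected axisymmetric domain of $\R^3$, for axisymmetric data without swirl whose vorticity is bounded and vanishes near the axis \cite{UY68,Dan07}. In both cases $X(t,\cdot)$ and its inverse are H\"older continuous. They transport the vorticity, divided in the second case by the distance to the axis. Since $\mu(r)\le C\mu(r^2)$, a vorticity that is initially in $C^\mu$ stays bounded in $C^\mu$ on compact time intervals.
\end{remark}

Our first result is the upper bound.

\begin{theorem}\label{t:up}
Let $\partial\Omega$ be of class $\mathcal C\{k!M_k\}$, with weights satisfying \eqref{weights}, and let $v$ be a solution with profile $(\Lambda_n)$. Then every trajectory is smooth, and
\begin{equation}\label{main}
|x^{(n+1)}(t)|\le C^{n+1}\,n!\,N_n(\Lambda_n)\qquad(n\ge0,\ t\in I),
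\end{equation}
with $C$ independent of the trajectory. A solution whose vorticity is bounded in $C^\mu$ has profile $\Lambda^\mu$.

If $(\Lambda_n)$ is bounded, then $X$ is of class $\mathcal C\{k!M_k\}$ from $I$ to $C^1(\Ob)$. If $v$ is bounded in $C^{1,\gamma}(\Ob)$, the same holds with values in $C^{1,\gamma}(\Ob)$.
\end{theorem}

The last sentence is the theorem of Ref.~\cite{BF17}. Specializing \eqref{main} gives the following.

\begin{corollary}\label{c:gev}
If $\partial\Omega$ is Gevrey of index $\gev\ge1$, then the trajectories are Gevrey of index
\begin{itemize}
\item[i)] $\gev$, if the vorticity is bounded in $C^\mu$ with $\mu$ a Dini modulus, or if $v$ is bounded in $B^1_{\infty,1}$;
\item[ii)] $\max\{\gev,2-\beta\}$, if the vorticity is bounded in $C^\mu$ with $\mu(r)=(\log(e/r))^{-\beta}$ for $r\le1$, where $0\le\beta<1$ (the case $\beta=0$ is that of bounded vorticity);
\item[iii)] $\max\{\gev,2+\sigma\}$, if $2^j|v(t)|_j\le C(1+j)^\sigma$ with $\sigma\ge0$.
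\end{itemize}
\end{corollary}

The second result says that the dependence on $\mu$ cannot be improved, even for one prescribed particle.

\begin{theorem}\label{t:low}
Let $d=2$, or let $d=3$ and $\Omega$ be simply connected and axisymmetric. Let $a_0\in\Omega$, off the axis if $d=3$. Let $\mu$ be a modulus for which $\Lambda_n=\Lambda_n^\mu$ is unbounded. Assume that $\partial\Omega$ is of class $\mathcal C\{k!M_k\}$ with $M_k\le C^k\Lambda_k^k$, for instance analytic. Then there is a global solution, with vorticity bounded in $C^\mu$ on compact time intervals, such that for some $c>0$
\[
|\partial_t^{n+1}X(0,a_0)|\ge c^{n}\,n!\,\Lambda_n^n\qquad\text{for infinitely many }n .
\]
\end{theorem}

In the plane we obtain a complete characterization. Trajectories on the wall are included in the following statement.

\begin{corollary}\label{c:iff}
Let $d=2$ and let $\mu$ be a modulus. All solutions with vorticity bounded in $C^\mu$ have analytic trajectories if and only if $\partial\Omega$ is analytic and $\mu$ satisfies Dini's condition. For $\mu$ as in Corollary~\ref{c:gev}\,ii), they all have Gevrey trajectories of index $\gev$ if and only if $\partial\Omega$ is Gevrey of index $\gev$ and $\gev\ge2-\beta$.
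\end{corollary}

Dini's condition makes the velocity $C^1$, so one may ask whether this weaker property is enough. It is not: the planar version of the theorem of Ref.~\cite{BF17} is false for $\gamma=0$.

\begin{theorem}\label{t:C1}
Let $\Omega\subset\R^2$ be simply connected with analytic boundary. There are $T>0$, a solution $v\in C([-T,T];C^1(\Ob))$ and a point $a_0\in\Omega$ such that the Taylor series of $X(\cdot,a_0)$ at $t=0$ has zero radius of convergence.
\end{theorem}

\section{Proof of Theorem \ref{t:up}}
\label{s:up}

The proof has three steps. We write the Taylor coefficients of a smooth flow as polynomials in the initial velocity. We then estimate these polynomials and extend them to rough fields. Finally we check that they give the derivatives of the trajectories of every solution.

\subsection{Construction of the time-Taylor coefficients}

Consider a smooth solution with datum $v_0$ and pressure $p$. Write $X=a+\xi$, and let $G=I+D\xi$ be the Jacobian matrix of $X$. Since $\partial_t(G^T\dot X)=\nabla(\frac12|\dot X|^2-p\circ X)$, we have
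\begin{equation}\label{lag}
P(G^T\dot\xi)=v_0,\qquad \det G=1\ \text{ in }\Omega,\qquad \mathcal S(a+\xi)=0\ \text{ on }\partial\Omega .
\end{equation}
The first equation is Weber's form of the Cauchy invariants. It also fixes the circulations, so no hypothesis on the topology is needed.

Let $\mathcal N(f,g)=\nabla\varphi$, where $\Delta\varphi=f-\mathrm{const}$ in $\Omega$ and $\partial_\nu\varphi=g$ on $\partial\Omega$, the constant being the one that makes this problem solvable. Every smooth field $w$ satisfies
\begin{equation}\label{hodge}
w=Pw+\mathcal N(\dv w,\,w\cdot\nu).
\end{equation}
The Schauder estimates for the Neumann problem \cite{ADN59,Lie13}, taken in conormal form when $\sigma<1$, give
\begin{equation}\label{schauder}
\|\mathcal N(\dv F,g)\|_\sigma\le C_\sigma(\|F\|_\sigma+\|g\|_\sigma)
\end{equation}
for smooth $F,g$ on $\Ob$ and all non-integer $\sigma>0$. In particular $P$ is bounded on $C^\sigma$. For $r\ge2$ define the multilinear operators
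\begin{align*}
B(f^1,f^2)&=\sum_kP(f^1_k\nabla f^2_k),\\
A_r(f^1,\dots,f^r)&=\mathcal N\Big(\sum_{k_1<\dots<k_r}\frac{\partial(f^1_{k_1},\dots,f^r_{k_r})}{\partial(a_{k_1},\dots,a_{k_r})},\ 0\Big),\\
H_r(f^1,\dots,f^r)&=\mathcal N\Big(0,\ \frac{D^r\mathcal S(f^1,\dots,f^r)}{r!\,|\nabla\mathcal S|}\Big),
\end{align*}
with $A_r=0$ for $r>d$. Insert the formal series $\xi=\sum_{s\ge1}\xi^{(s)}t^s$ into \eqref{lag}. The three equations give $P\xi^{(s)}$, $\dv\xi^{(s)}$ and $\xi^{(s)}\cdot\nu$, respectively. By \eqref{hodge}, $\xi^{(1)}=Pv_0$ and, for $s\ge2$,
\begin{equation}\label{rec}
\xi^{(s)}=-\sum_{s_1+s_2=s}\frac{s_1}{s}B(\xi^{(s_1)},\xi^{(s_2)})
-\sum_{r=2}^s\ \sum_{s_1+\dots+s_r=s}(A_r+H_r)(\xi^{(s_1)},\dots,\xi^{(s_r)}).
\end{equation}
These relations make sense for any smooth field $v_0$. They define a homogeneous polynomial $\Xi_s[v_0]=\xi^{(s)}$ of degree $s$. Shifting the origin of time shows that the trajectories of a smooth solution satisfy
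\begin{equation}\label{ident}
x^{(s)}(t)=s!\,\Xi_s[v(t)](x(t)).
\end{equation}

Iterating \eqref{rec} expresses $\Xi_s[v]$ as a sum over plane rooted trees, with coefficients of absolute value at most $1$. A tree has $s$ leaves, each carrying $Pv$, and each internal vertex carries one of $B,A_r,H_r$. The numbers $r\ge2$ of arguments of these operators satisfy $\sum(r-1)=s-1$. Hence a tree has fewer than $2s$ vertices, and there are at most $C^s$ terms.

\subsection{Estimates for the coefficients}

We shall often use the following elementary fact. Suppose that $g=\sum_jg_j$, with $\|g_j\|_\tau\le2^{j\tau}c_j$ for two non-integer values $\tau=\tau_0,\tau_1>0$. Since $|g_j|_i\le C2^{-i\tau}\|g_j\|_\tau$, we have
\begin{equation}\label{synth}
|g|_i\le C\sum_jc_j\min\{2^{(j-i)\tau_0},2^{(j-i)\tau_1}\}.
\end{equation}
Thus $\|g\|_\sigma\le C\sup_j2^{j\sigma}c_j$ if $\tau_0<\sigma<\tau_1$, and $\|g\|_E\le C\sum_j2^jc_j$ if $\tau_0<1<\tau_1$. In particular $P$ is bounded on $E$, and smooth fields are dense in $E$.

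Given $\Lambda\ge1$, set
\[
\|f\|_*=\|f\|_{1/2}+\Lambda^{-1}\|f\|_E .
\]
Below, $Y$ is either $E$ or one of the spaces $C^\sigma$. Constants may depend on $Y$, but not on $\Lambda$.

\begin{lemma}\label{l:vertex}
Let $\mathcal T$ be one of $B,A_r,H_r$, with $r$ smooth arguments. Then
\begin{align}
\|\mathcal T(f^1,\dots,f^r)\|_Y&\le C^{r-1}N_{r-1}(\Lambda)\sum_i\|f^i\|_Y\prod_{l\ne i}\|f^l\|_*,\label{va}\\
\|\mathcal T(f^1,\dots,f^r)\|_{1/2}&\le C^{r-1}N_{r-1}(\Lambda)\,\|f^i\|_{1/2}\prod_{l\ne i}\|f^l\|_*\qquad\text{for each }i.\label{vb}
\end{align}
\end{lemma}

\begin{proof}
Expand each $f^l$ into blocks $\Delta_{j_l}f^l$. Consider one $r$-tuple of blocks, and let $h$ be the first index at which $j=\max_lj_l$ is attained.

In $B$ and $A_r$ we can avoid differentiating the $h$-th block. Indeed, $B$ is antisymmetric because $P$ annihilates gradients. Each Jacobian in $A_r$ is the divergence of its $h$-th function times the corresponding cofactors, by Piola's identity. For every non-integer $\tau>0$, \eqref{schauder} and Bernstein's inequalities therefore bound the $C^\tau$ norm of the contribution of this tuple by
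\[
C\,2^{j\tau}|f^h|_j\prod_{l\ne h}2^{j_l}|f^l|_{j_l}.
\]
In $H_r$, multiply $D^r\mathcal S/(r!|\nabla\mathcal S|)$ by a fixed cutoff equal to $1$ near $\partial\Omega$. By the last condition in \eqref{weights}, the result has $C^\tau$ norm at most $C^rM_{r-1}$. The contribution of the tuple is then bounded by
\[
C^rM_{r-1}\,2^{j\tau}|f^h|_j\prod_{l\ne h}|f^l|_{j_l}.
\]
Now sum over $j_l\le j$ for $l\ne h$, using $\sum_{j'}2^{j'}|f|_{j'}\le\Lambda\|f\|_*$ in the first case and $\sum_{j'}|f|_{j'}\le C\|f\|_*$ in the second. Then \eqref{synth} gives \eqref{va}.

The same argument bounds the terms with $h=i$ in \eqref{vb}. For $h\ne i$ we use, in the two cases respectively,
\[
2^{j/2}|f^h|_j\sum_{j'\le j}2^{j'}|f^i|_{j'}\le C\|f^h\|_E\|f^i\|_{1/2},\qquad
2^{j/2}|f^h|_j\sum_{j'}|f^i|_{j'}\le C\|f^h\|_{1/2}\|f^i\|_{1/2}.\qedhere
\]
\end{proof}

Taking $Y=C^{1/2}$ and $Y=E$ in \eqref{va} gives $\|\mathcal T(f^1,\dots,f^r)\|_*\le C^{r-1}N_{r-1}(\Lambda)\prod_l\|f^l\|_*$. Apply this and Lemma~\ref{l:vertex} at each vertex of each tree. Since $N_nN_{n'}\le N_{n+n'}$, we obtain
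\begin{align}
\|\Xi_{n+1}[v]\|_Y&\le C^{n+1}N_n(\Lambda)\,\|v\|_*^n\,\|v\|_Y,\label{tame}\\
\|\Xi_{n+1}[v]-\Xi_{n+1}[w]\|_{1/2}&\le C^{n+1}N_n(\Lambda)\,(\|v\|_*+\|w\|_*)^n\,\|v-w\|_{1/2}.\label{lip}
\end{align}
For \eqref{lip}, the leaves are changed one at a time, and \eqref{vb} is used along the path from the changed leaf to the root. By approximation, \eqref{tame} extends to $v\in Y$ when $Y=E$ or $Y=C^{1,\gamma}$.

\begin{proposition}\label{p:rough}
If $\alpha<1$ and $(1-\alpha)(n+1)<1/2$, then $\Xi_{n+1}$ extends to a homogeneous polynomial from $C^\alpha$ to $C^{1/2}$ that is Lipschitz on bounded sets. If $\sum_{j\le J}2^j|v|_j\le C\Lambda_J$ for all $J$, where $(\Lambda_J)$ is a profile, then
\begin{equation}\label{coef}
\|\Xi_{n+1}[v]\|_{1/2}\le C^{n+1}N_n(\Lambda_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $v^J=\sum_{j\le J}\Delta_jv$, $v^{-1}=0$ and $L_J=1+\sum_{j\le J}2^j|v|_j$. By \eqref{synth},
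\[
\|v^J\|_{1/2}\le C\|v\|_{1/2},\qquad\|v^J\|_E\le CL_J,\qquad\|v^J-v^{J-1}\|_{1/2}\le C2^{-J/2}L_J .
\]
Using \eqref{lip} with $\Lambda=L_J$ for the $J$-th term, we find
\begin{equation}\label{tele}
\sum_{J\ge0}\|\Xi_{n+1}[v^J]-\Xi_{n+1}[v^{J-1}]\|_{1/2}\le C^{n+1}(1+\|v\|_{1/2})^n\sum_{J\ge0}2^{-J/2}L_JN_n(L_J).
\end{equation}
On bounded subsets of $C^\alpha$ we have $L_J\le C2^{(1-\alpha)J}$, so the series converges uniformly. The limit $\Xi_{n+1}[v]=\lim_J\Xi_{n+1}[v^J]$ is a bounded homogeneous polynomial, hence Lipschitz on bounded sets. It agrees with the previous definition on $E$.

A profile satisfies $\Lambda_J\le C\Lambda_n(1+\frac J{n+1})^q$ for some $q$. Since $(1+x)^q\le C2^{x/4}$ and $\Lambda_n\le C^{n+1}$, it follows that $L_JN_n(L_J)\le C^{n+1}2^{J/4}N_n(\Lambda_n)$. Inserting this in \eqref{tele} gives \eqref{coef}.
\end{proof}

\subsection{Passage to weak solutions}

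No uniqueness of the solution or of its trajectories is assumed in the next lemma.

\begin{lemma}\label{l:ident}
Formula \eqref{ident} holds for every solution $v$ and every trajectory $x$.
\end{lemma}

\begin{proof}
We first check that $v$ conserves energy. Let $\mathsf V$ be the closure in $H^{2/3}(\Omega)$ of the smooth fields $\phi=P\phi$. Since $Pv^J\to v$ in $C^{3/4}$, we have $v\in L^\infty(I;\mathsf V)$. The gradient maps $H^{2/3}$ to the dual of $H^{1/3}$, and $v\otimes v\in L^\infty(I;H^{1/3})$. Hence $\partial_tv\in L^\infty(I;\mathsf V')$, and $v$ is an admissible test field \cite{LM72}. The form $\int v\otimes v:\nabla v$ vanishes for smooth $v=Pv$, and so by approximation for our $v$. Energy is therefore conserved, and the usual computation gives, for every smooth solution $u$,
\begin{equation}\label{energy}
\Big|\frac d{dt}\|v-u\|_{L^2}^2\Big|\le2\|Du\|_{L^\infty}\|v-u\|_{L^2}^2 .
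\end{equation}

Put $F_s(t)=s!\,\Xi_s[v(t)](x(t))$, so that $F_1=\dot x$. It suffices to prove $F_s'=F_{s+1}$ at a given time, which we call $0$. Constants may now depend on $s$. Choose $\alpha<\alpha'<1$ with $(1-\alpha)(s+1)<1/2$. There is $\vartheta>0$ such that $\|f\|_\alpha\le C\|f\|_{L^2}^\vartheta\|f\|_{\alpha'}^{1-\vartheta}$. Set $K=10/\vartheta$, $\delta=1/(2s+4)$ and $\gamma=\delta/(2K)$.

For small $h>0$, take $J$ with $2^{-J}\simeq h^K$ and put $u_0=P(v(0)^J)$. Since $v(0)\in C^{1-\gamma}$,
\[
\|u_0-v(0)\|_{L^2}\le Ch^{K/2},\qquad\|u_0\|_{1+\gamma}\le C2^{2\gamma J}\le Ch^{-\delta}.
\]
By Theorem~\ref{t:class}, the smooth solution $u$ with datum $u_0$ exists for $|t|\le h$, and $\|u(t)\|_{1+\gamma}\le Ch^{-\delta}$. On this interval, \eqref{energy} and interpolation give $\|v-u\|_\alpha\le Ch^{5-\delta}\le Ch^4$.

Let $y$ be the trajectory of $u$ with $y(0)=x(0)$. Gronwall's lemma gives $|x-y|\le Ch^4$. By Proposition~\ref{p:rough} and \eqref{ident} for $u$,
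\[
|F_k(t)-y^{(k)}(t)|\le C\|v-u\|_\alpha+C|x-y|^{1/2}\le Ch^2\qquad(k=s,\,s+1).
\]
Moreover $|y^{(s+2)}|\le Ch^{-(s+2)\delta}=Ch^{-1/2}$ by \eqref{tame}. Taylor's formula for $y^{(s)}$ now gives $F_s(t)=F_s(0)+tF_{s+1}(0)+O(h^{3/2})$ for $t\in I$ with $|t|=h$. This proves the claim.
\end{proof}

Lemma~\ref{l:ident} and \eqref{coef} prove \eqref{main}. Suppose next that $v$ is bounded in $Y=E$, or in $Y=C^{1,\gamma}$. Then $X$ is bounded in $C^1$, or in $C^{1,\gamma}$. By \eqref{ident} and \eqref{tame} with $\Lambda=1$, the norm of $\partial_t^{n+1}X$ in that space is at most $C^{n+1}n!M_n$. As all these derivatives are bounded, $X$ is smooth with values in that space, and it is of the stated class.

It remains to find the profile of $v$ when its vorticity is bounded in $C^\mu$. Regard $v$ as a one-form, so that the vorticity is $dv$. Use tubular coordinates $(y,r)$ near $\partial\Omega$, with $r<0$ inside, and let $\pi_i(y,r)=(y,-ir)$ for $i=1,2$. Extend differential forms to small $r>0$ by $3\pi_1^*-2\pi_2^*$. Both the tangential and the normal components match across the boundary. This extension therefore preserves $C^{1/2}$ and $C^\mu$, and commutes with $d$. After a cutoff we obtain a compactly supported extension $\tilde v$ with $d\tilde v\in C^\mu(\R^d)$.

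Let $w$ be the divergence-free part of $\tilde v$ in $\R^d$, and let $w_j$ be its Littlewood--Paley blocks. The blocks of $d\tilde v$ are bounded by $C\mu_j$, by \eqref{slow}. The Biot--Savart law then gives $\|w_j\|_{L^\infty}\le C2^{-j}\mu_j$ for $j\ge1$, while $\|w_0\|_{L^\infty}\le C\|\tilde v\|_{L^2}$. In $\Omega$ we have $v=Pw=\sum_jPw_j$. So \eqref{synth} and \eqref{slow} yield
\[
2^i|v|_i\le C\sum_j2^{-|i-j|/2}\mu_j\le C\mu_i .
\]
The proof of Theorem~\ref{t:up} is complete. \qed

\section{Proof of Theorem \ref{t:low} and Corollary \ref{c:iff}}
\label{s:low}

We build a flow with a strain of size $\Lambda_n$ at $a_0$ and perturb it by a short wave. The response at order $n+1$ has size $\Lambda_n^n$, and the required wavelength is only exponentially small in $n$.

\subsection{Short waves}
\label{ss:wave}

If $d=2$, put $\varrho=1$ and $y=x-a_0$. If $d=3$, let $\varrho$ be the distance to the axis, taken as the $x_3$-axis, and put $y=(\varrho-\varrho(a_0),\,x_3-a_{0,3})$. In that case, vectors with two components are understood to lie in the meridian plane. For $\psi(y)$ supported near $y=0$, the field
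\[
V[\psi]=\varrho^{-1}(-\partial_2\psi,\ \partial_1\psi)
\]
is divergence-free and compactly supported in $\Omega$. Fix a smooth $\chi(y)$, supported in $|y|<1$ and equal to $1$ for $|y|\le1/2$. Let $\chi_0(y)=\chi(2^{j_0}y)$, with $j_0$ so large that $\{|y|\le2^{-j_0}\}$ lies in $\Omega$ and avoids the axis.

Consider a smooth solution, axisymmetric without swirl if $d=3$, with Jacobian matrix $G$. Write the first variation of $X$ due to a variation $w=Pw$ of the datum as $\eta=G\zeta$. The variation of $G^T\dot X$ is $G^T\dot\eta-\dot G^T\eta$ plus a gradient, and that of $\det G$ is $\dv\zeta$. Hence the linearization of \eqref{lag} reads
\begin{equation}\label{lin}
P(G^TG\dot\zeta+Z\zeta)=w,\qquad\zeta=P\zeta,\qquad\text{where } Z=G^T\dot G-\dot G^TG .
\end{equation}
The matrix $Z$ is antisymmetric. If $d=3$, both $G^TG$ and $Z$ preserve the meridian plane.

Let $\ee=(\cos\theta,\sin\theta)$, $\kk=(\sin\theta,-\cos\theta)$ and $\lambda\ge1$. Define
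\begin{equation}\label{wave}
\phi_\theta=\int_0^t\frac{dt'}{G\ee\cdot G\ee},\qquad
w=V[\lambda^{-1}\chi_0\sin(\lambda\kk\cdot y)],\qquad
\tilde\zeta=V[\lambda^{-1}\chi_0\phi_\theta\sin(\lambda\kk\cdot y)].
\end{equation}
Then $\tilde\zeta=\varrho^{-1}\chi_0\phi_\theta\,\ee\cos(\lambda\kk\cdot y)+\lambda^{-1}V[\chi_0\phi_\theta]\sin(\lambda\kk\cdot y)$. By the choice of $\phi_\theta$, and because $\ee\cdot Z\ee=0$,
\[
G^TG\dot{\tilde\zeta}+Z\tilde\zeta-w=g_1\kk\cos(\lambda\kk\cdot y)+\lambda^{-1}g_2\sin(\lambda\kk\cdot y),
\]
where
\[
g_1=\varrho^{-1}\chi_0\,\kk\cdot(\dot\phi_\theta G^TG\ee+\phi_\theta Z\ee),\qquad
g_2=G^TG\,V[\chi_0\dot\phi_\theta]+ZV[\chi_0\phi_\theta]-V[\chi_0].
\]
The cosine term equals $\nabla(\lambda^{-1}g_1\sin(\lambda\kk\cdot y))-\lambda^{-1}\nabla g_1\sin(\lambda\kk\cdot y)$. Consequently
\begin{equation}\label{approx}
P(G^TG\dot{\tilde\zeta}+Z\tilde\zeta)=w+P\mathcal R,\qquad
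\mathcal R=\lambda^{-1}(g_2-\nabla g_1)\sin(\lambda\kk\cdot y),
\end{equation}
and $\tilde\zeta=P\tilde\zeta$. Note that $\|\mathcal R\|_{1/2}\le C\lambda^{-1/2}\|g_2-\nabla g_1\|_{1/2}$, and that $g_1,g_2$ do not depend on $\lambda$. The value of $\tilde\eta=G\tilde\zeta$ at $a_0$ does not depend on $\lambda$ either:
\begin{equation}\label{center}
\tilde\eta(t,a_0)=\varrho(a_0)^{-1}\phi_\theta(t,a_0)\,G(t,a_0)\ee .
\end{equation}

\subsection{A large Taylor coefficient}

For $j_0\le m\le n$, let
\[
u_{m,n}=V\Big[\sum_{j=m}^n\mu_j\,y_1y_2\,\chi(2^jy)\Big].
\]
We write $\Xi_s'[u]w$ for the derivative of $\Xi_s$ at $u$ in the direction $w$.

\begin{proposition}\label{p:low}
Under the hypotheses of Theorem~\ref{t:low}, there are $c>0$ and $K\ge1$ with the following property. For every $m\ge j_0$ and all sufficiently large $n$, there is $\theta$ such that the wave $w$ in \eqref{wave}, with $\lambda=2^{Kn}$, satisfies
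\[
\big|(\Xi_{n+1}'[u_{m,n}]w)(a_0)\big|\ge c^n\Lambda_n^n .
\]
\end{proposition}

\begin{proof}
Put $u=u_{m,n}$ and $\Lambda=\Lambda_n\le n+1$. Apply Sec.~\ref{ss:wave} to the smooth solution with datum $u$. Constants are independent of $m,n,\theta,\lambda$, and a superscript $(s)$ denotes the coefficient of $t^s$.

We first compare $\tilde\eta^{(n+1)}$ with $\Xi'_{n+1}[u]w$. The $j$-th summand of $u$ has $C^\tau$ norm at most $C\mu_j2^{j(\tau-1)}$. Hence $\|u\|_*\le C$ and $\|u\|_{5/2}\le C4^n$. The hypothesis on the weights gives $N_k(\Lambda)\le(C\Lambda)^k$ for $k\le n$. By \eqref{tame}, for $1\le s\le n+1$,
\begin{equation}\label{bg}
\|\xi^{(s)}\|_*\le C^s\Lambda^{s-1},\qquad\|D\xi^{(s)}\|_{L^\infty}\le(C\Lambda)^s,\qquad\|D\xi^{(s)}\|_{3/2}\le4^n(C\Lambda)^s .
\end{equation}
To estimate $\mathcal R^{(s)}$ for $s\le n$, we may replace $G$ by its Taylor polynomial of degree $n+1$ in the formula for $\mathcal R$. On a complex disc $|t|\le c/\Lambda$, \eqref{bg} then gives $|G\ee\cdot G\ee-1|\le1/2$ and $\|G\|_{3/2}+\|\dot G\|_{3/2}\le C^n$. So $\|g_2-\nabla g_1\|_{1/2}\le C^n$ on this disc, and Cauchy's inequalities give
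\[
\|\mathcal R^{(s)}\|_{1/2}\le\lambda^{-1/2}C^n\Lambda^s\qquad(0\le s\le n).
\]

The field $\tilde\eta$ vanishes at $t=0$ and satisfies the linearization of \eqref{lag}, with $w+P\mathcal R$ in place of $w$. Expand in $t$ and use \eqref{hodge}. The differences $\delta^{(s)}=\tilde\eta^{(s)}-\Xi_s'[u]w$ then satisfy the linearization of \eqref{rec}, with the source $s^{-1}P\mathcal R^{(s-1)}$ added and with $\delta^{(1)}=P\mathcal R^{(0)}$. At order $s$, at most $C^{s-l}$ terms contain $\delta^{(l)}$. By \eqref{vb} and \eqref{bg}, each is bounded by $(C\Lambda)^{s-l}\|\delta^{(l)}\|_{1/2}$. Therefore
\[
\|\delta^{(s)}\|_{1/2}\le C\|\mathcal R^{(s-1)}\|_{1/2}+\sum_{l<s}(C\Lambda)^{s-l}\|\delta^{(l)}\|_{1/2}\qquad(s\le n+1),
\]
and induction gives
\begin{equation}\label{err}
\|\delta^{(n+1)}\|_{1/2}\le\lambda^{-1/2}C^n\Lambda^n .
\end{equation}

We now bound the main term from below. Near $y=0$ we have $u=\varrho^{-1}(-y_1,y_2)\sum_{j=m}^n\mu_j$. Put $\kappa=\varrho(a_0)^{-1}\sum_{j=m}^n\mu_j$. Since $\Lambda_n\to\infty$, we have $\kappa\ge\Lambda/(2\varrho(a_0))$ for large $n$. At $a_0$,
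\[
G\ee\cdot G\ee=1-2\kappa t\cos2\theta+O(t^2),
\]
and each Taylor coefficient is a trigonometric polynomial in $\theta$ of degree at most $2$. So the coefficient of $t^l$ in the reciprocal is $(2\kappa\cos2\theta)^l$ plus terms of degree at most $2l-2$. By \eqref{center},
\[
\varrho(a_0)\,\tilde\eta^{(n+1)}(a_0)=\frac{(2\kappa\cos2\theta)^n}{n+1}\,\ee+(\text{terms of degree at most }2n-1).
\]
The Fourier coefficient of order $2n+1$ of the first component is $\kappa^n/(2n+2)$. Hence $|\tilde\eta^{(n+1)}(a_0)|\ge c^n\Lambda^n$ for some $\theta$. For $\lambda=2^{Kn}$ with $K$ large, the error \eqref{err} is at most half of this.
\end{proof}

\subsection{Superposition}

In Proposition~\ref{p:low}, replace $w$ by $\hat w=\lambda^{-3}w$. This only changes $c$, and $\|\hat w\|_{3/2}\le C2^{-n}$.

We construct smooth fields $v_{[i]}$ by induction, starting from $v_{[0]}=0$. At step $i$, choose $m=m_i$ larger than $j_0$ and all the indices used so far. Then choose $n=n_i$ large enough for Proposition~\ref{p:low}. The polynomial
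\[
(z,z')\longmapsto\Xi_{n+1}[v_{[i-1]}+zu_{m,n}+z'\hat w](a_0)
\]
has degree at most $n+1$, and its coefficient of $z^nz'$ is $(\Xi'_{n+1}[u_{m,n}]\hat w)(a_0)$. The coefficients of such a polynomial are at most $C^n$ times its maximum on $[-1,1]^2$. We can thus choose $z,z'\in[-1,1]$ so that $v_{[i]}=v_{[i-1]}+zu_{m,n}+z'\hat w$ satisfies
\[
|\Xi_{n_i+1}[v_{[i]}](a_0)|\ge c^{n_i}\Lambda_{n_i}^{n_i},
\]
with $c$ independent of $i$. For each $\alpha<1$ we have $\|v_{[i]}-v_{[i-1]}\|_\alpha\le C_\alpha2^{-(1-\alpha)m_i}$. By the continuity in Proposition~\ref{p:rough}, we may let $m_i$ grow so fast that $v_0=\lim v_{[i]}$ satisfies all these lower bounds, up to a factor $1/2$.

The waves sum to a field in $C^{3/2}$. Up to a sign and a $C^{1/2}$ function, the scalar vorticity of $v_0$ is therefore
\[
\varrho^{-1}\sum_jz_j\mu_jW_0(2^jy),\qquad|z_j|\le1,\qquad W_0=\Delta(y_1y_2\chi).
\]
The function $W_0$ vanishes outside the annulus $1/2<|y|<1$. So, given two points $y,y'$, at most two terms of the sum are nonzero at one of them. By \eqref{slow}, each of these terms varies by at most $C\mu_j\min\{1,2^j|y-y'|\}\le C\mu(|y-y'|)$. Thus the vorticity of $v_0$ belongs to $C^\mu$, and it vanishes near the axis if $d=3$. Remark~\ref{r:yud} provides the solution, and Lemma~\ref{l:ident} completes the proof of Theorem~\ref{t:low}. \qed

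\begin{proof}[Proof of Corollary~\ref{c:iff}]
Sufficiency is Corollary~\ref{c:gev}. For necessity, let $\Delta\psi=1$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. The steady flow $(-\partial_2\psi,\partial_1\psi)$ has constant vorticity, and by Hopf's lemma its speed does not vanish on $\partial\Omega$. Its trajectories therefore give regular parametrizations of the components of $\partial\Omega$. If they are Gevrey of index $\gev\ge1$, so is the signed distance to $\partial\Omega$ near $\partial\Omega$, by the inverse function theorem in this class.

Suppose now that $\gev=1$ and Dini's condition fails, or that $\mu$ is logarithmic and $\gev<2-\beta$. Then Theorem~\ref{t:low} applies and gives a trajectory that is not Gevrey of index $\gev$.
\end{proof}

\section{Proof of Theorem \ref{t:C1}}
\label{s:C1}

We argue by contradiction. Analyticity of all trajectories would force the strain along some particle to be smooth, for all solutions in a $C^1$ neighborhood and for their limits. We then show that this strain can be prescribed almost freely.

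Identify $\R^2$ with $\mathbb C$. For a solution $v$ with initial vorticity $\omega_0$, and a label $a$, write
\[
G(t,a)y=p(t)y+q(t)\bar y,\qquad b=q/p,\qquad\Sigma(t)=(\partial_{\bar z}v)(t,X(t,a)).
\]
Then $|p|^2-|q|^2=1$. Since $\partial_zv=i\omega_0(a)/2$ along the trajectory,
\begin{equation}\label{ode}
\dot p=\tfrac i2\omega_0(a)p+\Sigma\bar q,\qquad\dot q=\tfrac i2\omega_0(a)q+\Sigma\bar p,\qquad\dot b=\Sigma/p^2,
\end{equation}
with $p(0)=1$ and $q(0)=0$.

Choose a smooth solution and a label with $\operatorname{Re}\Sigma(0)>0$. Then choose $T>0$ such that $\operatorname{Re}\dot b>0$ on $I=[-T,T]$. Let $\mathcal X$ be the closure in $C(I;C^1(\Ob))$ of the set of smooth solutions; its elements are solutions. The pairs $(v,a)\in\mathcal X\times\Omega$ with $\operatorname{Re}\dot b>0$ on $I$ form a nonempty open set, which is a Baire space.

Suppose that Theorem~\ref{t:C1} is false. By Lemma~\ref{l:ident}, this open set is the union over integers $R\ge1/T$ of the subsets on which
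\begin{equation}\label{FR}
|\Xi_s[v(0)](a)|\le R^s\qquad\text{for all }s\ge1 .
\end{equation}
These subsets are relatively closed, by Proposition~\ref{p:rough}. Hence one of them contains an open neighborhood $\mathcal U\times\mathcal B$ of a pair $(u^0,a_0)$ with $u^0$ smooth. From now on, $p,q,b,\Sigma$ refer to the label $a_0$.

\subsection{A consequence of uniform analyticity}

\begin{lemma}\label{l:holo}
There is $t_*>0$ such that, for every smooth $u\in\mathcal U$, the function $b$ extends holomorphically to the disc $|t|<t_*$, with $|b|\le1$.
\end{lemma}

\begin{proof}
Put $r=1/(2R)$. We use the following observation. Let $f_\lambda$, $\lambda\ge1$, be holomorphic on $|t|<r$, with $|f_\lambda|\le A\lambda^2$ there and $|f_\lambda-f|\le A\lambda^{-1/2}$ on $[-r/2,r/2]$. Then $f$ extends holomorphically, with $|f|\le CA$, to a disc $|t|<t_*$ that depends only on $r$. Indeed, choose $t_*<r/2$ so that the harmonic measure of the segment in the slit disc is at least $9/10$ for $|t|<t_*$. There the two-constants theorem gives $|f_{2\lambda}-f_\lambda|\le5A\lambda^{-1/4}$, and we sum over dyadic $\lambda$.

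Fix a smooth $u\in\mathcal U$. The constants below may depend on $u$, but not on $\theta$ or $\lambda$. The trajectories of smooth solutions are analytic on $I$, by Theorem~\ref{t:up}. Under \eqref{FR} they therefore coincide with their Taylor series on $[-r,r]$. Apply the observation to the difference quotients of $X(t,\cdot)$ at $a_0$, with step $c/\lambda$. It shows that $G(t,a_0)$ extends to a bounded holomorphic matrix on $|t|<t_*$. So does its inverse, since $\det G=1$.

Next let $w$ be the wave \eqref{wave}, so that $\|w\|_{3/2}\le C\lambda^{3/2}$. Let $u'$ be the solution with datum $u(0)+zw$. The difference $\delta\omega$ of the vorticities satisfies
\[
(\partial_t+u'\cdot\nabla)\delta\omega=-(u'-u)\cdot\nabla\omega ,
\]
where $\omega$ is the vorticity of $u$. The usual $C^{1/2}$ estimate gives $\|u'-u\|_{3/2}\le C|z|\,\|w\|_{3/2}$ on $I$, provided the right-hand side is small. So $u'\in\mathcal U$ for real $|z|\le c\lambda^{-3/2}$. Apply Bernstein's inequality to the polynomials $z\mapsto\Xi_s[u(0)+zw](a_0)$, which are bounded by $R^s$ on this interval. It shows that the first variation $\eta(t,a_0)$ extends holomorphically to $|t|<r$, with the bound $C\lambda^{3/2}\sum_ss2^{-s}$.

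For real $t$, put $\zeta'=\tilde\zeta-\zeta$. By \eqref{lin} and \eqref{approx}, $G^TG\dot\zeta'-(\mathcal R-Z\zeta')$ is a gradient. The push-forward of $\dot\zeta'$ by $X$ is divergence-free and tangent to the boundary. Hence
\[
(G\dot\zeta')\circ X^{-1}=P\big[(G^{-T}(\mathcal R-Z\zeta'))\circ X^{-1}\big].
\]
Gronwall's lemma gives $\|\zeta'\|_{1/2}\le C\lambda^{-1/2}$ on $I$. By \eqref{center} and the observation, $\phi_\theta G\ee$, evaluated at $a_0$, extends holomorphically to $|t|<t_*$ and is bounded uniformly in $\theta$. The same is then true of $\phi_\theta=\ee\cdot G^{-1}(\phi_\theta G\ee)$. By Vitali's theorem, the extension is continuous in $\theta$.

For real $t$, the function $\dot\phi_\theta=(1-|b|^2)/|1+be^{-2i\theta}|^2$ is a Poisson kernel, so that
\[
(-b(t))^n=\frac1{2\pi}\int_0^{2\pi}\dot\phi_\theta(t,a_0)\,e^{2in\theta}\,d\theta\qquad(n\ge1).
\]
The right-hand sides are holomorphic on $|t|<t_*$ and locally bounded, uniformly in $n$. The case $n=1$ extends $b$, and letting $n\to\infty$ gives $|b|\le1$.
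\end{proof}

\subsection{Prescribing the strain}

Let $\mathcal V$ be the set of smooth solutions $u$ that have the same initial vorticity at $a_0$ as $u^0$ and satisfy
\[
\|Du-Du^0\|_{L^\infty(I\times\Omega)}<\kappa,\qquad\|u-u^0\|_{L^\infty(I\times\Omega)}<\kappa' .
\]
Matrices are measured in the operator norm. We take $\kappa'\le\kappa$ small enough that $\mathcal V\subset\mathcal U$. We also take $\kappa'$ so small that the values of $Du^0$ along the trajectories of $a_0$ under $u$ and under $u^0$ differ by at most $\kappa/4$. Write $\Sigma_u$ for the strain of $u$, $\Sigma^0$ for that of $u^0$, and $\|\cdot\|$ for the norm of $C(I;\mathbb C)$. Then, for $u\in\mathcal V$,
\begin{equation}\label{oncurve}
|Du-Du^0|(t,X(t,a_0))\le\|\Sigma_u-\Sigma^0\|+\kappa/4 .
\end{equation}
With $\omega_0(a_0)$ fixed, \eqref{ode} defines $p,q,b$ as locally Lipschitz functions of an arbitrary $\Sigma\in C(I;\mathbb C)$.

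\begin{lemma}\label{l:blob}
For every complex polynomial $Q$ there are $C_Q,\eps_Q>0$ with the following property. If $u\in\mathcal V$, $\|\Sigma_u-\Sigma^0\|\le\kappa/2$ and $0<\eps<\eps_Q$, then there is $u'\in\mathcal V$ such that
\[
\big\|\Sigma_{u'}-\Sigma_u-\eps\,\overline{p^{-2}Q(b)}\big\|\le C_Q\eps^2,
\]
where $p,b$ are those of $u$.
\end{lemma}

\begin{proof}
Choose a real function $W\in C_c^\infty(\{1<|y|<2\})$ such that
\[
\frac i{2\pi}\int\frac{W(y)\,dy}{(y+b\bar y)^2}=Q(b)\qquad(|b|<1).
\]
This is possible because the coefficient of $b^n$ on the left is a nonzero multiple of $\int W|y|^{-2}e^{-i(2n+2)\arg y}\,dy$. These numbers can be prescribed by taking $W$ to be a radial function times a real trigonometric polynomial.

Let $u'$ be the solution with initial vorticity $\omega_0+\eps W((\cdot-a_0)/\ell)$, where $\omega_0$ is that of $u$. Let $X'$ be its Lagrangian map. Below, $o(1)$ refers to $\ell\to0$ with $u$ and $\eps$ fixed. The constants $C$, and those in $O(\cdot)$, are independent of $u\in\mathcal V$, $\eps$ and $\ell$.

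By \eqref{energy}, $u'-u=o(1)$ in $L^2$. The vorticities are uniformly bounded, so $u'-u=o(1)$ uniformly, and hence $X'-X=o(1)$ uniformly. The vorticity of $u'-u$ is
\[
(\omega_0\circ X'^{-1}-\omega_0\circ X^{-1})+\omega^\ell,\qquad\omega^\ell=\eps W\big((X'^{-1}-a_0)/\ell\big).
\]
Work at $t=0$, and on any interval containing $0$ on which $\|Du'-Du\|_{L^\infty}\le1$. There $X'$ and $X'^{-1}$ have Lipschitz constants at most $C$. The first term above is uniformly $o(1)$ and has Lipschitz norm bounded independently of $\ell$. It is thus $o(1)$ in $C^{1/2}$, and its velocity is $o(1)$ in $C^1$.

The function $\omega^\ell$ is supported within distance $C\ell$ of $X'(t,a_0)$, and $|\omega^\ell|+\ell|\nabla\omega^\ell|\le C\eps$. The regular part of the Green function of $\Omega$ contributes $o(1)$ to its velocity in $C^1$. By scaling, the gradient of its whole-plane velocity is at most $C\eps$ everywhere. This gradient is $o(1)$ at distance at least $\sqrt\ell$ from $X'(t,a_0)$. Altogether,
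\[
\|Du'-Du\|_{L^\infty}\le C\eps+o(1).
\]
For small $\eps$ and $\ell$, a continuity argument shows that these estimates hold on all of $I$.

It follows that $DX'=DX+O(\eps)+o(1)$, and so
\[
X'(t,a_0+\ell y)-X'(t,a_0)=\ell\,\big(py+q\bar y+O(\eps)+o(1)\big)\qquad(|y|\le2).
\]
Differentiating the Biot--Savart law at $X'(t,a_0)$, and using that $X'$ preserves area, we obtain
\[
\overline{\Sigma_{u'}}-\overline{\Sigma_u}
=\frac{i\eps}{2\pi}\int\frac{\ell^2\,W(y)\,dy}{(X'(t,a_0+\ell y)-X'(t,a_0))^2}+o(1)
=\eps\,p^{-2}Q(b)+O(\eps^2)+o(1).
\]

It remains to check that $u'\in\mathcal V$ for small $\ell$. The vorticity at $a_0$ is unchanged, and $\|u'-u^0\|_{L^\infty}<\kappa'$. At distance at least $\sqrt\ell$ from $X'(t,a_0)$, we have $|Du'-Du^0|\le\|Du-Du^0\|_{L^\infty}+o(1)$. At smaller distances, \eqref{oncurve} gives $|Du'-Du^0|\le3\kappa/4+C\eps+o(1)$. Both bounds are less than $\kappa$ if $\eps<\eps_Q$ and $\ell$ is small.
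\end{proof}

Let $\mathcal A$ be the closure of $\{\Sigma_u:u\in\mathcal V\}$ in $C(I;\mathbb C)$. Choose $0<\kappa_1<\kappa/4$ such that $\operatorname{Re}\dot b>0$ on $I$ whenever $\|\Sigma-\Sigma^0\|<2\kappa_1$. We claim that $\mathcal A$ contains every $\Sigma^*$ with $\|\Sigma^*-\Sigma^0\|<\kappa_1$.

Apply Ekeland's variational principle \cite{Eke74} to the distance to $\Sigma^*$ on the complete metric space $\mathcal A$. It gives $\Sigma\in\mathcal A$ such that $\|\Sigma-\Sigma^*\|\le\|\Sigma^0-\Sigma^*\|$ and
\begin{equation}\label{eke}
\|\Sigma'-\Sigma^*\|\ge\|\Sigma-\Sigma^*\|-\tfrac12\|\Sigma'-\Sigma\|\qquad\text{for all }\Sigma'\in\mathcal A .
\end{equation}
Suppose that $g=\Sigma^*-\Sigma\ne0$. Since $\|\Sigma-\Sigma^0\|<2\kappa_1$, the function $b$ associated with $\Sigma$ maps $I$ injectively onto a Jordan arc. By Mergelyan's theorem \cite{Rud87}, polynomials are dense among the continuous functions on this arc. So there is a polynomial $Q$ with $\|\overline{p^{-2}Q(b)}-g\|\le\|g\|/10$.

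For small $\eps$, apply Lemma~\ref{l:blob} to some $u\in\mathcal V$ with $\|\Sigma_u-\Sigma\|\le\eps^2$. We obtain $\Sigma'\in\mathcal A$ with $\|\Sigma'-\Sigma-\eps g\|\le\eps\|g\|/5$. The left-hand side of \eqref{eke} is then at most $(1-4\eps/5)\|g\|$, while the right-hand side is at least $(1-3\eps/5)\|g\|$. This contradiction proves the claim.

On the other hand, Lemma~\ref{l:holo} and Montel's theorem show that $b$ is analytic near $t=0$ for every $\Sigma\in\mathcal A$. Since $p$ is $C^1$, the function $\Sigma=p^2\dot b$ is $C^1$ near $t=0$. This cannot hold for all elements of a ball of $C(I;\mathbb C)$. Theorem~\ref{t:C1} follows. \qed

\section{Concluding remarks}
\label{s:concl}

The regularity in time of the trajectories is limited by two separate quantities: the weights of the wall, and the strain $\Lambda_n$ that the vorticity can produce at scales larger than $2^{-n}$. Theorems~\ref{t:up} and~\ref{t:low} identify the contribution of the second one up to a geometric factor. The upper bound remains constructive, since the coefficients are obtained from \eqref{rec} by solving Neumann problems.

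Some questions remain open. In three dimensions our lower bound uses axial symmetry, because existence of solutions with general non-Dini vorticity is not available. We have not proved optimality for profiles that grow faster than $n$, such as those of Corollary~\ref{c:gev}\,iii) with $\sigma>0$. Finally, Theorem~\ref{t:C1} is planar and its proof is not quantitative. In an analytic domain, the trajectories of a $C^1$ solution are Gevrey of index $2$ and need not be analytic, but we do not know their optimal class.

\end{document}
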